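\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\class}[1]{\mathcal{C}_{(#1)}}
\newcommand{\dist}[1]{\langle #1\rangle}

\title[Non--analytic linearization: optimal conditions]{The non--analytic Siegel center problem for an arbitrary non--resonant linear part. Optimal conditions and cancellations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linearization of ultradifferentiable germs of $(\C^n,0)$ whose linear part is any non--resonant matrix, with eigenvalues of any modulus and Jordan blocks of any size. When the eigenvalues satisfy Bruno's condition, we give an explicit necessary and sufficient condition for all germs of one Class to be linearizable in another one. It shows that the nonlinear problem loses exactly as much regularity as the homological equation. For Gevrey Classes, Bruno's condition need not be assumed if no eigenvalue is semisimple.

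Without any arithmetical hypothesis, we characterize the matrices for which the loss of Gevrey order is finite, and we compute this loss whenever the divisors of degree $k$ are at least $k^{-o(k)}$. This range is optimal: beyond it, because of cancellations among trees, two diagonal unitary matrices can have the same small divisors up to polynomial factors, and different losses. The linearization theorems also hold for vector fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in GL(n,\C)$ be non--resonant and let $F(z)=Az+f(z)$ be a formal power series, with $f$ of order at least two. There is a unique formal $H$, tangent to the identity, such that
\begin{equation}\label{eq:conj}
F\circ H(z)=H(Az).
\end{equation}
Given two Classes of formal power series, defined by bounds $C^kM_k$ and $C^kN_k$ on the coefficients of degree $k$, the \emph{non--analytic Siegel center problem} asks for which $A$ every $F$ of the first Class has its linearization $H$ in the second.

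The problem was introduced by Carletti and Marmi~\cite{CM} for $n=1$. Carletti~\cite{Ca} expanded $H$ as a sum over trees and obtained sufficient conditions in any dimension, for $A$ \emph{diagonal} with eigenvalues of modulus one. In particular there is no loss of regularity under the Bruno condition. This fails in the presence of Jordan blocks, which can make $H$ diverge even if $F$ is analytic and the eigenvalues are Diophantine~\cite{He,Yo,DG}.

Here we remove both restrictions on $A$, and we look for conditions which are also necessary. Let $e^{2\pi i\omega_1},\dots,e^{2\pi i\omega_r}$ be the distinct eigenvalues and let $d_j+1$ be the size of the largest Jordan block of the $j$--th one. In section~\ref{sec:siegel} we prove (Theorem~\ref{thm:main}) that, under the Bruno condition, the problem has a positive answer \emph{if and only if}
\[
\left(\frac{|\alpha|}{\operatorname{dist}(\alpha\cdot\omega-\omega_j,\Z)}\right)^{d\cdot\alpha}\le C^{|\alpha|}\,\frac{N_{|\alpha|}}{M_{|\alpha|}}
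\]
for some $C$, all $j$ and all $\alpha\in\N^r$ with $|\alpha|\ge2$. The left hand side comes from a single inversion of the homological operator. A tree involves up to $|\alpha|-1$ inversions, so the main point is to show that their effects do not accumulate.

The underlying estimate (Theorem~\ref{thm:estimate}) needs no arithmetical hypothesis. For diagonal $A$ it gives the main theorem of~\cite{Ca}, with the factor $2$ in front of the Bruno sum replaced by $1$. For Gevrey Classes it gives a complete criterion for a finite loss of order, and the exact loss when the divisors of degree $k$ are at least $k^{-o(k)}$ (Theorem~\ref{thm:gevrey}).

One would like a criterion of the same kind for every spectrum. In section~\ref{sec:cancel} we show that as soon as divisors of size $k^{-\beta k}$, $\beta>0$, are allowed, their orders of magnitude no longer determine the Gevrey order of $H$, even in the setting of~\cite{Ca} (Theorem~\ref{thm:cancel}). Section~\ref{sec:vf} deals with vector fields. Two counting lemmata are proved in the Appendix. Resonant linear parts are not considered.

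\section{The tree expansion for an arbitrary linear part}\label{sec:trees}

\subsection{Notations and Statement of the Problem}\label{ssec:not}

Let $\lambda_j=e^{2\pi i\omega_j}$, $\omega_j\in\C$, $1\le j\le r$, be the distinct eigenvalues of $A$. Let $E_j$ be the generalized eigenspaces and $\pi_j$ the corresponding projections. With $d=(d_1,\dots,d_r)$ as above, we set $m=1+\max_jd_j$.

By a \emph{pair} we mean $(\alpha,j)$ with $\alpha\in\N^r$, $|\alpha|\ge2$ and $1\le j\le r$. Its \emph{degree} is $|\alpha|$; for integer vectors $|\cdot|$ is the $\ell^1$ norm, and $(e_j)$ is the canonical basis. Writing $\dist{x}$ for the distance from $x\in\C$ to $\Z$, we put
\[
\delta_{\alpha,j}=\dist{(\alpha-e_j)\cdot\omega},\qquad \hat\delta_{\alpha,j}=\min(1,\delta_{\alpha,j}).
\]
The matrix $A$ is \emph{non--resonant} if no $\delta_{\alpha,j}$ vanishes. The letters $c,C$ denote positive constants, independent of degrees and of trees, which may change from line to line. Note that $\delta_{\alpha,j}\le C|\alpha|$.

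Write $A=Se^J$, where $S=\lambda_j$ on $E_j$ and $J$ is nilpotent and commutes with $S$. The Jordan blocks of $J$ and $A$ have the same sizes. Let $D$ be the derivation $Du(z)=du(z)Jz$. On each block, of size $b+1$ say, we choose coordinates $x_0,\dots,x_b$ such that
\[
Dx_0=0,\qquad Dx_l=l\,x_{l-1}.
\]
We call $l$ the \emph{height} of $x_l$. The height of a monomial is the sum of the heights of its factors. For a polynomial $u=\sum u_\gamma z^\gamma$ and $T\ge1$ we define
\[
\|u\|_T=\sum_\gamma|u_\gamma|\,T^{\operatorname{height}(z^\gamma)},\qquad \|u\|=\|u\|_1 .
\]
For vector valued polynomials we add the norms of the components. These norms are submultiplicative. Moreover $D$ maps a monomial of height $l$ to a combination of monomials of height $l-1$, with non--negative coefficients of sum $l$. Hence
\begin{equation}\label{eq:deriv}
\|D^pu\|_T\le\partial_T^p\|u\|_T\qquad(p\ge0).
\end{equation}

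A \emph{weight} is a positive sequence $(M_k)_{k\ge2}$ such that
\begin{equation}\label{eq:weight}
M_kM_l\le M_{k+l-1}.
\end{equation}
This is one of the four hypotheses made in~\cite{Ca}; we do not need the others. The Class $\class{M_k}$ consists of the series $f=\sum_{k\ge2}f_k$, with $f_k:\C^n\to\C^n$ homogeneous of degree $k$, such that $\|f_k\|\le C^kM_k$ for some $C$. The Gevrey--$s$ Class, $s\ge0$, corresponds to $M_k=(k!)^s$.

With $H=z+h$, equation~\eqref{eq:conj} becomes
\begin{equation}\label{eq:funct}
Lh=f(z+h),\qquad Lu(z)=u(Az)-Au(z).
\end{equation}
Let $\mathcal P_{\alpha,j}$ be the space of $E_j$--valued polynomials which, for each $l$, are homogeneous of degree $\alpha_l$ in the coordinates of $E_l$. Choose $\zeta$ such that $e^\zeta=\lambda^\alpha/\lambda_j$ and $|\zeta|=2\pi\delta_{\alpha,j}$. Then
\begin{equation}\label{eq:L}
L=A\,(e^{\zeta+D-J}-1)\qquad\text{on }\mathcal P_{\alpha,j},
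\end{equation}
where $A$ and $J$ act on the values, and so commute with $D$. Since $D-J$ is nilpotent, $L$ is invertible when $A$ is non--resonant.

\subsection{The Tree formalism}\label{ssec:tree}

We use planar rooted trees. A vertex is either a \emph{leaf}, or a \emph{node} $v$ with $a_v\ge2$ ordered children. Every vertex has a \emph{color} $j_v\in\{1,\dots,r\}$. The vector $\alpha_v\in\N^r$ counts by color the leaves of the subtree rooted at $v$. Thus each node has a pair $(\alpha_v,j_v)$, whose divisors we denote by $\delta_v$ and $\hat\delta_v$. Let $\mathcal T_k$ be the set of colored trees with $k$ leaves. Such a tree satisfies $\sum_v(a_v-1)=k-1$, so it has fewer than $2k$ vertices, and $\#\mathcal T_k\le C^k$.

By ordering the factors of each monomial we view $f_a$ as an $a$--linear map, with $\|f_a(u_1,\dots,u_a)\|_T\le\|f_a\|\prod_l\|u_l\|_T$. For a leaf $x$, and for a node $v$ with children $w_1,\dots,w_{a_v}$, we set
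\[
\Val(x)=\pi_{j_x}z,\qquad
\Val(v)=L^{-1}\pi_{j_v}f_{a_v}\big(\Val(w_1),\dots,\Val(w_{a_v})\big)\in\mathcal P_{\alpha_v,j_v}.
\]
The value of a tree is the value of its root. Induction on $k$ in~\eqref{eq:funct} gives the following form of the Lagrange inversion formula of~\cite{Ca}:
\begin{equation}\label{eq:expansion}
h_k=\sum_{\vartheta\in\mathcal T_k}\Val(\vartheta).
\end{equation}

We will often cut trees into pieces. Let $V$ be a set of nodes of $\vartheta\in\mathcal T_k$. The \emph{cluster} of $v\in V$ consists of $v$ and of the nodes reached from $v$, going towards the leaves, without meeting another element of $V$. Its \emph{inputs} are the children of its nodes which do not belong to it; they are leaves or elements of $V$. Let $\gamma_v\in\N^r$ count the inputs by color, and let $b_v=|\gamma_v|$. Then
\begin{equation}\label{eq:cluster}
b_v-1=\sum_{w\text{ in the cluster}}(a_w-1),\qquad
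\gamma_v-e_{j_v}=(\alpha_v-e_{j_v})-\sum_{\text{inputs }w\in V}(\alpha_w-e_{j_w}).
\end{equation}
In particular $(\gamma_v,j_v)$ is a pair, and $\sum_{v\in V}(b_v-1)\le k-1$, with equality if $V$ contains the root. The divisor $\delta'_v=\delta_{\gamma_v,j_v}$ of the cluster satisfies
\begin{equation}\label{eq:triangle}
\delta'_v\le\delta_v+\sum_{\text{inputs }w\in V}\delta_w .
\end{equation}

\section{The Non--analytic Siegel center problem with Jordan blocks}\label{sec:siegel}

\subsection{Some known results}

Let $\Omega(0)=1$ and, for $q\ge1$, let $\Omega(q)$ be the minimum of $\hat\delta_{\alpha,j}$ over the pairs of degree at most $q+1$. We use the truncated Bruno sums
\begin{equation}\label{eq:B}
B_k=\sum_{q=1}^{k-1}\frac1q\log\frac{\Omega(q-1)}{\Omega(q)}
=\sum_{q=1}^{k-1}\frac{\log\Omega^{-1}(q)}{q(q+1)}+\frac{\log\Omega^{-1}(k-1)}{k}.
\end{equation}
They are bounded if and only if $\sum q^{-2}\log\Omega^{-1}(q)<\infty$, which is the \emph{Bruno condition}~\cite{Br}.

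Let $A$ be diagonal and unitary. Up to inessential differences in the definition of $\Omega$, the main theorem of~\cite{Ca} states that $f\in\class{M_k}$ implies $h\in\class{N_k}$ if, for some increasing sequence of integers $(p_l)$,
\begin{equation}\label{eq:carletti}
\limsup_{k\to\infty}\Big(2\sum_{p_l\le k}\frac{\log\Omega^{-1}(p_{l+1})}{p_l}-\frac1k\log\frac{N_k}{M_k}\Big)<\infty .
\end{equation}
Sufficient conditions of the same type are used by Stolovitch~\cite{St} and P\"oschel~\cite{Po}, who also construct smooth conjugacies. The factor $2$ is known to be unnecessary for $n=1$~\cite{CM,GaM}, and in the estimate of the radius of convergence for analytic germs and vector fields with diagonal linear part~\cite{GM,GLS,FMS}.

For non--diagonalizable $A$, divergence was observed by Herman~\cite{He} and Yoccoz~\cite[Appendix 1]{Yo}. DeLatte and Gramchev~\cite{DG} and Yoshino and Gramchev~\cite{YG} showed that it can already occur in the homological equation. Convergence theorems, for Jordan blocks with eigenvalues inside the unit circle, are proved in~\cite{DG} and by Mi and Stolovitch~\cite{MS}. Gevrey upper bounds for normalizing transformations of vector fields, with non--semisimple leading parts allowed, are given in~\cite{LS,BV}.

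\subsection{A new result: necessary and sufficient conditions}

For $k\ge2$ let
\begin{equation}\label{eq:Lambda}
\Lambda_k=\max_{|\alpha|=k,\ 1\le j\le r}\Big(\frac{k}{\delta_{\alpha,j}}\Big)^{d\cdot\alpha}.
\end{equation}
We always have $\Lambda_k\ge c^k$, and $\Lambda_k=1$ if $A$ is diagonalizable.

\begin{theorem}\label{thm:main}
Let $A\in GL(n,\C)$ be non--resonant and let $(M_k)$, $(N_k)$ be weights. Assume one of the following:
\begin{itemize}
\item[(a)] $A$ satisfies the Bruno condition;
\item[(b)] $d_j\ge1$ for all $j$, and $\sum k^{-3}\log N_k<\infty$ (as is the case for Gevrey Classes).
\end{itemize}
Then the following statements are equivalent.
\begin{enumerate}
\item For every $f\in\class{M_k}$, the solution $h$ of~\eqref{eq:funct} belongs to $\class{N_k}$.
\item For every $f\in\class{M_k}$, the solution of $Lu=f$ belongs to $\class{N_k}$.
\item There exists $C$ such that $M_k\Lambda_k\le C^kN_k$ for all $k\ge2$.
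\end{enumerate}
Each of \textup{(1)} and \textup{(2)} implies \textup{(3)} even without \textup{(a)} or \textup{(b)}.
\end{theorem}

This will follow from an estimate valid for every spectrum. Let
\[
P_k=\max\Big\{\prod_lM_{b_l}\Lambda_{b_l}\ :\ b_l\ge2,\ \sum_l(b_l-1)=k-1\Big\}
\]
be the smallest weight which dominates $(M_k\Lambda_k)$.

\begin{theorem}\label{thm:estimate}
Let $A\in GL(n,\C)$ be non--resonant and let $(M_k)$ be a weight.
\begin{enumerate}
\item For every $f\in\class{M_k}$ there is $C$ such that $\|h_k\|$ and $\|L^{-1}f_k\|$ are at most $C^kP_ke^{mkB_k}$. Hence $h\in\class{N_k}$ as soon as
\begin{equation}\label{eq:sufficient}
\limsup_{k\to\infty}\Big(mB_k-\frac1k\log\frac{N_k}{P_k}\Big)<\infty .
\end{equation}
\item There exists $f\in\class{M_k}$ such that, for every $k$ and every pair $(\alpha,j)$ of degree $k$, both $\|h_k\|$ and $\|L^{-1}f_k\|$ are at least
$c^kM_k\,\delta_{\alpha,j}^{-1}\,(k/\delta_{\alpha,j})^{d\cdot\alpha}$.
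\end{enumerate}
\end{theorem}

\begin{remark}
If $A$ is diagonalizable, then $m=1$ and $P_k=M_k$. Grouping the terms with $p_l\le q<p_{l+1}$ in the first sum of~\eqref{eq:B} gives $B_k\le C+\sum_{p_l\le k}p_l^{-1}\log\Omega^{-1}(p_{l+1})$. So~\eqref{eq:sufficient} is implied by~\eqref{eq:carletti} with $1$ in place of $2$.
\end{remark}

For $s\ge0$ we define the \emph{Gevrey loss} $\ell_s(A)\in[0,\infty]$ as the infimum of the $t\ge0$ such that $h$ is Gevrey--$(s+t)$ whenever $f$ is Gevrey--$s$. We also set
\[
\sigma(A)=\limsup_{k\to\infty}\frac{\log\Lambda_k}{k\log k},\qquad
\beta(A)=\limsup_{k\to\infty}\frac{\log\Omega^{-1}(k)}{k\log k}.
\]

\begin{theorem}\label{thm:gevrey}
For every non--resonant $A\in GL(n,\C)$ and every $s\ge0$,
\[
\max\big(\sigma(A),\beta(A)\big)\le\ell_s(A)\le\sigma(A)+mr\,\beta(A).
\]
In particular the loss is finite if and only if $\sigma(A)$ and $\beta(A)$ are finite, and it equals $\sigma(A)$ whenever $\beta(A)=0$.
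\end{theorem}

We give two cases where the criterion takes a familiar form.

\begin{corollary}\label{cor:examples}
Let $0\le s\le s'$, and consider the property that every Gevrey--$s$ germ with linear part $A$ has a Gevrey--$s'$ linearization.
\begin{enumerate}
\item Let $A$ have the single eigenvalue $e^{2\pi i\omega}$, with $\omega$ real and irrational, and let $d\ge1$. The property holds if and only if $\inf_{q\ge1}q^{\tau}\dist{q\omega}>0$, where $\tau=(s'-s)/d-1$.
\item Let $A$ have the eigenvalues $\lambda_1=e^{-1}$ and $\lambda_2=e^{\xi}$, with $\xi>0$ badly approximable. The property holds if and only if $s'-s\ge2\bar d$, where $\bar d=(\xi d_1+d_2)/(1+\xi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case hypothesis (b) holds, and $\Lambda_k^{1/k}=(k/\dist{(k-1)\omega})^d$.

In the second case $2\pi\delta_{\alpha,j}=|\nu_1-\xi\nu_2|$, with $\nu=\alpha-e_j$. So $\delta=\delta_{\alpha,j}\ge c/k$ for all pairs of degree $k$, which gives (a), and $\delta\le C/k$ for infinitely many pairs. Moreover $d\cdot\alpha=\bar dk+O(1+\delta)$, hence $(d\cdot\alpha)\log(k/\delta)=\bar dk\log(k/\delta)+O(k)$. In both cases Theorem~\ref{thm:main} gives the claim.
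\end{proof}

\subsection{Some preliminaries}

The first lemma bounds $L^{-1}$ by a \emph{fixed} power of the divisor, at the price of increasing $T$.

\begin{lemma}\label{lem:upper}
Let $u\in\mathcal P_{\alpha,j}$, $\delta=\delta_{\alpha,j}$ and $T\ge1$. Then, with $C$ depending only on $A$,
\[
\|L^{-1}u\|_T\le C\hat\delta^{-m}\sup_{T'\ge T}e^{-\delta(T'-T)/2}\|u\|_{T'} .
\]
\end{lemma}

\begin{proof}
The disk $|t-\zeta|\le2\delta$ lies at distance at least $(2\pi-2)\delta$ from the poles of $\phi(t)=(e^t-1)^{-1}$, so $|\phi|\le C\hat\delta^{-1}$ on it. The Taylor coefficients of $\phi$ at $\zeta$ therefore satisfy $|\phi_p|\le C\hat\delta^{-1}(2\delta)^{-p}$. By~\eqref{eq:L}, and since $J^m=0$,
\[
L^{-1}u=A^{-1}\sum_{p\ge0}\sum_{l<m}\phi_{p+l}\binom{p+l}{l}(-J)^lD^pu .
\]
Using $\binom{p+l}{l}\le2^{p+l}$ and~\eqref{eq:deriv} we get
\[
\|L^{-1}u\|_T\le C\hat\delta^{-m}\sum_{p\ge0}\delta^{-p}\partial_T^p\|u\|_T
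=C\hat\delta^{-m}\int_0^\infty\delta e^{-\delta\tau}\|u\|_{T+\tau}\,d\tau ,
\]
where the equality is Taylor's formula for the polynomial $T\mapsto\|u\|_T$. The integral is at most twice the supremum in the statement.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $(\alpha,j)$ have degree $k$ and let $\delta=\delta_{\alpha,j}$. The norm of $L^{-1}$ on $(\mathcal P_{\alpha,j},\|\cdot\|)$ is at least $c^k\delta^{-1}(k/\delta)^{d\cdot\alpha}$.
\end{lemma}

\begin{proof}
For each $l$ take a coordinate of $E_l$ of height $d_l$, raise it to the power $\alpha_l$, and let $g$ be the product. It has height $p=d\cdot\alpha$. For $0\le q\le p$ put $g_q=(q!/p!)D^{p-q}g$. Then $\|g_q\|=1$, all monomials of $g_q$ have height $q$, and $Dg_q=qg_{q-1}$. Let $y\in E_j$ have norm one and satisfy $Jy=0$, and set
\[
u=\sum_{q=0}^p\frac{(-\zeta)^q}{q!}\,g_q\,y .
\]
We have $\|u\|\ge1$ and $(\zeta+D)u=\zeta(-\zeta)^pg\,y/p!$. By~\eqref{eq:L},
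\[
Lu=\lambda_j\int_0^1e^{t(\zeta+D)}(\zeta+D)u\,dt .
\]
Since $\|e^{tD}g\|=(1+t)^p$, we find $\|Lu\|\le|\lambda_j|e^{|\zeta|}2^p|\zeta|^{p+1}/p!$. Now $|\zeta|=2\pi\delta\le Ck$, $p\le mk$ and $p!\ge k^pe^{-k}$. Hence $\|Lu\|\le C^k\delta(\delta/k)^p$.
\end{proof}

The next two lemmata are proved in the Appendix. The first is the counting argument of Siegel~\cite{Si} and Bruno~\cite{Br}, with the sharp constant as in~\cite{GM,GLS,FMS}.

\begin{lemma}\label{lem:count}
For $q\ge1$ let $\kappa_q=\Omega(q-1)/(q+1)$. A tree of $\mathcal T_k$ has at most $(k-1)/q$ nodes with $\delta_v<\kappa_q$. Moreover $\prod_v\hat\delta_v^{-1}\le C^ke^{kB_k}$.
\end{lemma}

\begin{lemma}\label{lem:jumps}
One has $\limsup_{k\to\infty}B_k/\log k\le r\beta(A)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:estimate}}

The main step is the following bound.

\begin{proposition}\label{prop:tree}
Let $f\in\class{M_k}$. For every $\vartheta\in\mathcal T_k$,
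\[
\|\Val(\vartheta)\|\le C^kP_k\prod_v\hat\delta_v^{-m}.
\]
\end{proposition}

\begin{proof}
Denote by $v^+$ the parent of a vertex $v$. We consider families of real numbers $(T_v)$, indexed by the nodes, such that $T_v\ge T_{v^+}$, where $T_{v^+}=1$ if $v$ is the root. For such a family let
\[
W=\sum_v\delta_v(T_v-T_{v^+}),\qquad \Pi=\prod_{\text{leaves }x}T_{x^+}^{\,d_{j_x}} .
\]
Apply Lemma~\ref{lem:upper} at each node, starting from the root, and use $\|\pi_jz\|_T\le nT^{d_j}$ at the leaves. This gives
\[
\|\Val(\vartheta)\|\le C^k\prod_vM_{a_v}\hat\delta_v^{-m}\cdot\sup_{(T_v)}e^{-W/2}\,\Pi .
\]
So it is enough to prove that, for each family,
\begin{equation}\label{eq:goal}
\Pi\prod_vM_{a_v}\le C^ke^{W/2}P_k .
\end{equation}

We cut the tree into clusters on which $T_v$ is almost constant, choosing the cuts by the usual averaging over a shift. For $\theta\in[0,1)$, call a node $v$ a \emph{cut} if
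\[
\lfloor\theta+\log T_v\rfloor>\lfloor\theta+\log T_{v^+}\rfloor .
\]
The set of $\theta$ for which this happens has measure
\[
\min\big(1,\log(T_v/T_{v^+})\big)\le2\,(1-T_{v^+}/T_v).
\]
Hence there is $\theta$ for which $\sum_{\text{cuts}}\delta_vT_v\le2W$. Let $V$ consist of these cuts and of the root. If the root $v$ is not a cut, then $T_v\le e$ and $\delta_v\le Ck$. Thus $\sum_{v\in V}\delta_vT_v\le2W+Ck$.

Each $w\in V$ is an input of at most one cluster, and $T_v\le T_w$ if this is the cluster of $v$. So~\eqref{eq:triangle} yields
\begin{equation}\label{eq:cost}
\sum_{v\in V}\delta'_vT_v\le2\sum_{v\in V}\delta_vT_v\le4W+Ck .
\end{equation}

Fix $v\in V$ and let $p=d\cdot\gamma_v\le mb_v$. Every node $w$ of the cluster of $v$ satisfies $T_w\le eT_v$. The leaves which are inputs of this cluster therefore contribute at most $(eT_v)^p$ to $\Pi$. From $x^p\le(p/e)^pe^x$, with $x=\delta'_vT_v/8$ and $0^0=1$, we obtain
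\[
(eT_v)^p\le e^{\delta'_vT_v/8}\Big(\frac{8p}{\delta'_v}\Big)^p\le e^{\delta'_vT_v/8}\,(8m)^{mb_v}\Lambda_{b_v}.
\]
By~\eqref{eq:weight} and~\eqref{eq:cluster}, the product of the $M_{a_w}$ over the cluster is at most $M_{b_v}$. We multiply over $v\in V$, using~\eqref{eq:cost} and $\sum_V(b_v-1)=k-1$:
\[
\Pi\prod_vM_{a_v}\le C^ke^{W/2}\prod_{v\in V}M_{b_v}\Lambda_{b_v}.
\]
This implies~\eqref{eq:goal}.
\end{proof}

Point (1) of Theorem~\ref{thm:estimate} follows from~\eqref{eq:expansion}, Proposition~\ref{prop:tree} and Lemma~\ref{lem:count}. Note that $L^{-1}f_k$ is the sum of the values of the trees of $\mathcal T_k$ with one node.

For point (2) we choose signs, as in Cremer's argument~\cite{Cr}. Let $g_k$ be homogeneous of degree $k$, with $\|g_k\|=1$ and $\|L^{-1}g_k\|$ maximal, and let $f_k=\pm M_kg_k$. By~\eqref{eq:funct}, $h_k=\pm M_kL^{-1}g_k+R_k$, where $R_k$ depends only on $f_2,\dots,f_{k-1}$. So the signs can be chosen successively in such a way that $\|h_k\|\ge M_k\|L^{-1}g_k\|=\|L^{-1}f_k\|$. Lemma~\ref{lem:lower} concludes the proof. \qed

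\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:gevrey}}

Since $\delta_{\alpha,j}\le Ck$ in degree $k$, the series $f$ of Theorem~\ref{thm:estimate}(2) satisfies
\begin{equation}\label{eq:lowboth}
\min\big(\|h_k\|,\|L^{-1}f_k\|\big)\ge c^kM_k\max\Big(\Lambda_k,\max_{|\alpha|=k,\,j}\hat\delta_{\alpha,j}^{-1}\Big).
\end{equation}
Thus in Theorem~\ref{thm:main} each of (1) and (2) implies (3).

Conversely, assume (3). By~\eqref{eq:weight} for $(N_k)$ we have $P_k\le C^kN_k$. Under (a) the sums $B_k$ are bounded, and Theorem~\ref{thm:estimate}(1) gives (1) and (2).

It remains to see that (b) and (3) imply (a). The function $g(q)=\log(N_{q+1}/N_2^q)$ is non--negative and superadditive, so $g(p)/p\le2g(q)/q$ for $p\le q$. For a pair of degree $k$ with $\delta_{\alpha,j}\le1$ we have $d\cdot\alpha\ge k$. Using $M_k\ge M_2^{k-1}$ we get
\[
\delta_{\alpha,j}^{-k}\le\Lambda_k\le C^ke^{g(k-1)} .
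\]
Therefore $\log\Omega^{-1}(q)\le C+2g(q)/q$, and the Bruno condition follows from $\sum q^{-3}g(q)<\infty$. This proves Theorem~\ref{thm:main}.

The lower bound of Theorem~\ref{thm:gevrey} follows from~\eqref{eq:lowboth}. For the upper bound, let $\sigma(A)$ and $\beta(A)$ be finite, let $M_k=(k!)^s$ and let $\varepsilon>0$. Since $(k!)^{s+\sigma(A)+\varepsilon}$ is a weight, we have $P_k\le C^k(k!)^{s+\sigma(A)+\varepsilon}$. By Lemma~\ref{lem:jumps}, $e^{mkB_k}\le C^k(k!)^{mr\beta(A)+\varepsilon}$. We conclude by Theorem~\ref{thm:estimate}(1). \qed

\section{Cancellations beyond the Bruno condition}\label{sec:cancel}

Theorem~\ref{thm:gevrey} determines the Gevrey loss when $\beta(A)$ is $0$ or $\infty$. For every other value of $\beta(A)$, the loss depends on more than the orders of magnitude of the divisors.

\begin{theorem}\label{thm:cancel}
Let $0<\beta<\infty$. There exist non--resonant diagonal unitary matrices $A=\operatorname{diag}(\lambda)$ and $A'=\operatorname{diag}(\lambda')$ in $GL(6,\C)$ such that $\beta(A)=\beta(A')=\beta$,
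\begin{equation}\label{eq:same}
C^{-1}|\nu|^{-C}\le\frac{|\lambda^\nu-1|}{|\lambda'^{\,\nu}-1|}\le C|\nu|^C\qquad\text{for all }\nu\in\Z^6\setminus\{0\},
\end{equation}
and
\[
\ell_0(A)=\beta,\qquad \ell_0(A')\ge\tfrac54\,\beta .
\]
\end{theorem}

\begin{remark}
Let $\beta<t<5\beta/4$. All analytic germs with linear part $A$ have a Gevrey--$t$ linearization, and this is false for $A'$. So no condition which is insensitive to polynomial factors in the divisors, as~\eqref{eq:sufficient} is for diagonal matrices, can be necessary and sufficient in all dimensions. Moreover the homological equation of $A'$ with analytic data is always solvable in the Gevrey--$t$ Class. Hence the hypothesis ``(a) or (b)'' cannot be dropped from Theorem~\ref{thm:main}.
\end{remark}

Cancellations among trees are familiar from Eliasson's work on Lindstedt series~\cite{El}. The one used here occurs only when a ratio of small divisors is very close to a particular algebraic number.

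\subsection{Construction of the spectra}

We use coordinates $(x_1,x_2,x_3,y_1,y_2,y_3)$ and frequencies $\omega=(\rho,\theta)\in\R^3\times\R^3$, with $\rho=(2^{1/4},2^{1/2},2^{3/4})$. Taking norms in $\mathbb Q(2^{1/4})$ shows that $\dist{\mu\cdot\rho}\ge c|\mu|^{-3}$ for $\mu\in\Z^3\setminus\{0\}$. The vectors
\[
\mu_1=(-1,0,0),\qquad \mu_2=(2,-1,0),\qquad \mu_3=(2,1,-1)
\]
form a basis of $\Z^3$. Fix a large integer $K_1$, and define for $p\ge1$ and $s\in\Z^3$
\[
\eta_p=K_p^{-\beta K_p},\qquad K_{p+1}=\lceil\eta_p^{-4}\rceil,\qquad
\nu_p(s)=\Big(\sum_ls_l\mu_l,\ K_ps\Big)\in\Z^6 .
\]
Let $\Gamma_p=\nu_p(\Z^3)$. The construction depends on a number $u$: we take $u=\sqrt{2/3}$ for $A$ and $u=\sqrt2$ for $A'$. Put
\[
\xi_u=(1,\,u-1,\,-u-1),\qquad s^*=(2,1,1).
\]
Since $s\cdot\xi_u=(s_1-s_2-s_3)+u(s_2-s_3)$ and $u$ is a quadratic irrational, we have $s^*\cdot\xi_u=0$, and $|s\cdot\xi_u|\ge c/|s|$ for $s\notin\Z s^*$.

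We choose $\theta$ in such a way that, for every $p$ and $s$,
\begin{equation}\label{eq:eps}
\nu_p(s)\cdot\omega\equiv s\cdot\epsilon^{(p)}\pmod 1,\qquad\text{where}\quad
|\epsilon^{(p)}-\eta_p\xi_u-\eta_p^2e_3|_\infty\le\eta_p^3 .
\end{equation}
This is possible. For given $p$, the condition asks each $\theta_l$ to lie in a $1/K_p$--periodic union of closed intervals of length $2\eta_p^3/K_p\ge2/K_{p+1}$. Each of these intervals contains one of the next generation, so we obtain a nested sequence.

If $K_1$ is large, \eqref{eq:eps} gives for $0<|s|\le2\eta_p^{-1/25}$
\begin{equation}\label{eq:lattice}
\begin{aligned}
c\,\eta_p/|s|&\le\dist{\nu_p(s)\cdot\omega}\le C\eta_p|s|&&\text{if }s\notin\Z s^*,\\
c\,\eta_p^2|s|&\le\dist{\nu_p(s)\cdot\omega}\le C\eta_p^2|s|&&\text{if }s\in\Z s^*.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:dioph}
Let $\nu\in\Z^6\setminus\Gamma_p$ with $K_p\le|\nu|^{100}<K_{p+1}$. Then $\dist{\nu\cdot\omega}\ge c|\nu|^{-403}$.
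\end{lemma}

\begin{proof}
Write $\nu=(\mu,\chi)$, $K=K_p$ and $\eta=\eta_p$, so that $|\nu|\le2\eta^{-1/25}$. The vector $\tilde\mu=K\mu-\sum\chi_l\mu_l$ is not zero, because $(\mu_l)$ is a basis and $\nu\notin\Gamma_p$. Since $K\nu=(\tilde\mu,0)+\nu_p(\chi)$,
\[
K\dist{\nu\cdot\omega}\ge\dist{\tilde\mu\cdot\rho}-|\chi\cdot\epsilon^{(p)}|\ge c(K|\nu|)^{-3}-C|\nu|\eta .
\]
The last term is negligible, as $K^3|\nu|^4\eta\le16K^3\eta^{21/25}$ is small. Finally $K\le|\nu|^{100}$.
\end{proof}

Lemma~\ref{lem:dioph} and~\eqref{eq:lattice} cover all $\nu$ with $|\nu|^{100}\ge K_1$, and which of them applies does not depend on $u$. Passing to multiples, we see that $\dist{\nu\cdot\omega}\ne0$ for all $\nu\ne0$. So both matrices are non--resonant, with distinct eigenvalues, and~\eqref{eq:same} holds.

A pair $(\alpha,j)$ is \emph{special of generation $p$ and type $s$} if $\alpha-e_j=\nu_p(s)$. The entries of $\nu_p(s)$ are then at least $-1$. Therefore $s\in\N^3\setminus\{0\}$, $s_3\le1$, $s_2\le2$ and $s_1\le7$, and
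\begin{equation}\label{eq:degree}
|\alpha|-1=K_p|s|-s_1+s_2+2s_3\ge(K_p-1)|s| .
\end{equation}
With $K=K_p$, each of the types $e_1,e_2,e_3,s^*$ corresponds to exactly one pair. These are the pairs of the vector monomials
\begin{equation}\label{eq:monomials}
y_1^K\partial_{x_1},\qquad x_1^2y_2^K\partial_{x_2},\qquad x_1^2x_2y_3^K\partial_{x_3},\qquad x_1^2y_1^{2K}y_2^Ky_3^K\partial_{x_3}.
\end{equation}
We call the last one \emph{critical}; it has degree $4K+2$. By~\eqref{eq:lattice} its divisor is of order $\eta_p^2$, and the divisors of the other special pairs of generation $p$ are of order $\eta_p$. By Lemma~\ref{lem:dioph}, the pairs which are not special of any generation have $\delta_{\alpha,j}\ge c|\alpha|^{-403}$. It follows that $\beta(A)=\beta(A')=\beta$.

\subsection{The critical coefficient}

Let $f$ be analytic; the symbols $o(\cdot)$ may depend on $f$ but not on the trees. Since the eigenvalues are simple, the value of a tree is a vector monomial times a product over the nodes. The factor of $v$ is a coefficient of the multilinear map $f_{a_v}$, determined by the colors of $v$ and of its children, divided by $\lambda^{\alpha_v}-\lambda_{j_v}$.

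Consider trees with $k$ leaves, where $K_p\le k<K_{p+1}$, and write $K=K_p$, $\eta=\eta_p$. We call a node \emph{special} if its pair is special of generation $p$, and \emph{ordinary} otherwise. Later generations do not occur, by~\eqref{eq:degree}. Earlier ones have divisors at least $c\eta_{p-1}^2\ge cK^{-1/2}$. So ordinary nodes satisfy $\delta_v\ge ck^{-403}$. By Lemma~\ref{lem:count}, the product of their inverse divisors is at most $\kappa_q^{-k}(Ck^{403})^{k/q}$ for every $q$. Hence
\begin{equation}\label{eq:ordinary}
\prod_{v\text{ ordinary}}\delta_v^{-1}\le k^{o(k)} .
\end{equation}
If we cut a tree at its special nodes, then by~\eqref{eq:cluster} the pair of each cluster is again special of generation $p$.

For $l=1,2,3$ let $c_{p,l}$ be the sum of the coefficients of the trees whose root is special of type $e_l$, with the divisor of the root omitted and with $\theta$ replaced by $\theta-\epsilon^{(p)}/K$. All the other nodes of these trees are ordinary, since the types of the clusters add up to $e_l$. Let $h^*_p$ be the coefficient in $h$ of the critical monomial.

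\begin{lemma}\label{lem:critical}
For large $p$ there is $\chi_p\in\C$, with $c\le|\chi_p|\le C$, such that
\[
\Big|\chi_p\,\eta^5h^*_p-c_{p,1}^2c_{p,2}c_{p,3}\,\frac{6u^2-4}{u(u^2-1)}\Big|\le\eta\,K^{o(K)} .
\]
\end{lemma}

\begin{proof}
Replace $\theta$ by $\theta+(\epsilon-\epsilon^{(p)})/K$, where $\epsilon\in\C^3$ and $|\epsilon|\le CK^{-404}$. For large $p$, this changes the ordinary divisors of degree at most $4K+2$ by at most a factor $2$ in modulus. A special divisor of type $s$ becomes $\lambda_j(e^{2\pi i s\cdot\epsilon}-1)$.

Let $G(\epsilon)$ be the sum of the coefficients of the trees with critical root, with the divisor of the root omitted. In such a tree the types of the clusters add up to $s^*$. So there are at most three special nodes besides the root, and none of them is critical.

Let $U\subset\C^3$ be a fixed ball centered at $\xi_u$, on which $|s\cdot\xi|\ge c$ for all types $s\ne s^*$. By~\eqref{eq:ordinary}, the function
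\[
\Phi(t,\xi)=t^3G(t\xi)
\]
extends holomorphically to $\{|t|<K^{-404}\}\times U$, and is bounded there by $K^{o(K)}$.

Only trees with four special nodes contribute to $\Phi(0,\xi)$. Their clusters have types $e_1,e_1,e_2,e_3$, and the colors of their inputs can be read from~\eqref{eq:monomials}. The cluster of type $e_3$ must contain the root, and the cluster of type $e_2$ must be attached to its unique input of color $x_2$. Each of these two clusters has two inputs of color $x_1$. The clusters of type $e_1$ occupy two of these four inputs. There are $\binom2a^2$ ways to attach exactly $a$ of them to the cluster of type $e_2$, and then the special nodes other than the root have types $e_1$, $e_1$ and $e_2+ae_1$.

Replacing a leaf by a subtree with special root of the same color changes the vectors $\alpha_v$ by elements of $\Gamma_p$. So ordinary nodes stay ordinary, and at $\epsilon=0$ their divisors are unchanged. We can therefore sum independently over the four clusters, and we get
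\[
\Phi(0,\xi)=\frac{c_{p,1}^2c_{p,2}c_{p,3}}{(2\pi i)^3\lambda_1^2\lambda_2\,\xi_1^2}
\Big(\frac1{\xi_2}+\frac4{\xi_2+\xi_1}+\frac1{\xi_2+2\xi_1}\Big).
\]
At $\xi=\xi_u$ we have $\xi_1=1$, and the bracket equals
\[
\frac1{u-1}+\frac4u+\frac1{u+1}=\frac{6u^2-4}{u(u^2-1)} .
\]
By~\eqref{eq:eps}, $\epsilon^{(p)}=\eta\xi$ with $\xi=\xi_u+O(\eta)$. Cauchy's estimates give
\[
|\eta^3G(\epsilon^{(p)})-\Phi(0,\xi_u)|\le\eta K^{o(K)} .
\]
Finally $G(\epsilon^{(p)})$ is the product of $h^*_p$ and of the critical divisor, which is of order $\eta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cancel}}

Let first $u=\sqrt2$. Let $f$ be the sum, over all generations, of the first three monomials in~\eqref{eq:monomials} with coefficients $\pm1$. This series converges. The number $c_{p,l}$ is the coefficient of the corresponding monomial in $f$, plus a quantity which depends only on terms of $f$ of lower degree. So the signs can be chosen successively to get $|c_{p,l}|\ge1$. By Lemma~\ref{lem:critical}, for large $p$,
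\[
|h^*_p|\ge c\,\eta_p^{-5}=c\,K_p^{5\beta K_p}.
\]
This coefficient has degree $4K_p+2$, hence $\ell_0(A')\ge5\beta/4$.

Let now $u=\sqrt{2/3}$ and let $f$ be any convergent series. Since $6u^2=4$, Lemma~\ref{lem:critical} gives $|h^*_p|\le\eta^{-4}K^{o(K)}$. Let $K_p\le k<K_{p+1}$. In a tree of $\mathcal T_k$ the subtrees with critical root are disjoint, because they all have the same number of leaves. We group together the trees which differ only inside these subtrees.

Consider a group whose trees have $q$ critical nodes, and $q'$ special nodes outside the critical subtrees. The sum over the group is $(h^*_p)^q$ times the factors of the nodes outside these subtrees. By~\eqref{eq:cluster} and~\eqref{eq:degree},
\[
(4K+1)q+(K-1)q'\le k-1 .
\]
Using~\eqref{eq:ordinary} and $K\le k$, we bound the sum over the group by
\[
C^kk^{o(k)}K^{q\,o(K)}\eta^{-4q-q'}\le k^{o(k)}K^{\beta kK/(K-1)}\le k^{(\beta+o(1))k}.
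\]
There are at most $C^k$ groups, so $\ell_0(A)\le\beta$. The opposite inequality is given by Theorem~\ref{thm:gevrey}. \qed

\section{Linearization of vector fields}\label{sec:vf}

Consider the equation $\dot z=Az+f(z)$. We write the distinct eigenvalues of $A$ as $2\pi i\omega_1,\dots,2\pi i\omega_r$, and we now set
\[
\delta_{\alpha,j}=|\alpha\cdot\omega-\omega_j| .
\]
Non--resonance, $\Omega$, $B_k$, $\Lambda_k$ and the other quantities are defined from these divisors as before. The substitution $z\mapsto z+h(z)$ linearizes the equation if and only if $Lh=f(z+h)$, where now $Lu(z)=du(z)Az-Au(z)$.

\begin{theorem}
With these definitions, Theorems~\ref{thm:main}, \ref{thm:estimate} and~\ref{thm:gevrey} hold for vector fields with an arbitrary non--resonant linear part.
\end{theorem}

\begin{proof}
Let $A=S+J$ be the additive Jordan decomposition. On $\mathcal P_{\alpha,j}$ we have $L=\zeta+D-J$, with $\zeta=2\pi i(\alpha\cdot\omega-\omega_j)$. The proof of Lemma~\ref{lem:upper} applies with $\phi(t)=1/t$ and without the factor $A^{-1}$. In Lemma~\ref{lem:lower} we have directly $Lu=(\zeta+D)u$. All the other arguments use only these two lemmata, the inequalities~\eqref{eq:triangle} and $\delta_{\alpha,j}\le C|\alpha|$, and, in Lemma~\ref{lem:jumps}, the fact that the divisors are moduli of integer linear forms in $(\omega,1)$. These properties still hold.
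\end{proof}

\appendix

\section{Proof of the counting lemmata}

\subsection{Proof of Lemma~\ref{lem:count}}

Let $V$ be the set of nodes with $\delta_v<\kappa_q$. If a cluster had $b_v\le q$, then~\eqref{eq:triangle} would give $\delta'_v<(q+1)\kappa_q=\Omega(q-1)$, against the definition of $\Omega$. So $b_v-1\ge q$ for all $v\in V$, and $\#V\le(k-1)/q$.

The sequence $(\kappa_q)$ decreases from $\kappa_1=1/2$, and every node has $\hat\delta_v\ge\Omega(k-1)>\kappa_k$. Therefore
\begin{align*}
\sum_v\log\hat\delta_v^{-1}&\le(k-1)\Big(\log2+\sum_{q=1}^{k-1}\frac1q\log\frac{\kappa_q}{\kappa_{q+1}}\Big)\\
&=(k-1)\Big(\log2+B_k+\sum_{q=1}^{k-1}\frac1q\log\frac{q+2}{q+1}\Big),
\end{align*}
and the last sum is bounded. \qed

\subsection{Proof of Lemma~\ref{lem:jumps}}

We may assume $\beta(A)<\infty$. Call $q\ge1$ a \emph{jump} if $\Omega(q)<e^{-\sqrt q}\,\Omega(q-1)$. The integers which are not jumps contribute at most $\sum q^{-3/2}$ to the first sum in~\eqref{eq:B}. For each jump $q$ there is a vector of $\Z^{r+1}$, with entries $O(q)$, whose scalar product with $(\omega,1)$ has modulus $\Omega(q)$.

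Let $q_0<q_1<\dots<q_{r+1}<k$ be jumps. By Cramer's rule, the corresponding $r+2$ vectors satisfy a non--trivial integer relation with coefficients at most $Ck^{r+1}$. Let $a$ be the first index with a non--zero coefficient. Then $a\le r$, since the vectors are not zero. Taking the scalar product with $(\omega,1)$ gives
\[
\Omega(q_a)\le Ck^{r+1}\Omega(q_{a+1})\le Ck^{r+1}e^{-\sqrt{q_{a+1}}}\,\Omega(q_a).
\]
Hence $q_1\le q_{a+1}\le Q$, where $Q=\lceil C\log^2k\rceil$.

Taking for $q_0$ the first jump, we see that for large $k$ at most $r$ jumps lie in $(Q,k)$. Each of them contributes to $B_k$ at most
\[
q^{-1}\log\Omega^{-1}(q)\le(\beta(A)+o(1))\log k .
\]
The integers $q\le Q$ contribute $B_{Q+1}$. By the second expression in~\eqref{eq:B}, this is $O(\log^2Q)=o(\log k)$. \qed

\end{document}
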